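\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Online Edge Coloring via Reweighting and Product Supermartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, with high probability, a graph of maximum degree $\Delta=\omega(\log n)$ can be colored online with $(1+o(1))\Delta$ colors when its edges arrive in an order fixed by an oblivious adversary. This implies the $\left(\frac{e}{e-1}+o(1)\right)\Delta$ bound of Kulkarni, Liu, Sah, Sawhney, and Tarnawski, including its error term, and reproves a later theorem of Blikstad, Svensson, Vintan, and Wajc. The algorithm is a weighted form of random greedy coloring. Its analysis consists of a telescoping sum and two applications of Markov's inequality.
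\end{abstract}

\maketitle

\section{Introduction}

An edge coloring of a simple graph $G=(V,E)$ gives distinct colors to edges that meet. If $G$ has $n$ vertices and maximum degree $\Delta$, then $\Delta+1$ colors suffice by Vizing's theorem \cite{Viz64}. In the online version of the problem, only $V$ and $\Delta$ are known at the start. The edges then arrive one at a time, and each must receive its final color on arrival. The adversary is \emph{oblivious}: it chooses the graph and the arrival order before the algorithm runs.

An edge meets at most $2\Delta-2$ others, so greedy coloring needs at most $2\Delta-1$ colors. Bar-Noy, Motwani, and Naor \cite{BMN92} proved that this cannot be improved when $\Delta$ is small, and conjectured that $(1+o(1))\Delta$ colors suffice once $\Delta=\omega(\log n)$. The first improvement on greedy in this model is due to Kulkarni, Liu, Sah, Sawhney, and Tarnawski \cite[Theorem 1.1]{KLSST22}. For $\Delta=\omega(\log n)$, their algorithm succeeds with high probability using
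\begin{equation}\label{eq:klsst}
\left(\frac{e}{e-1}+O\left(\frac{(\log\log\Delta)^2}{\log\Delta}+\Big(\frac{\log n}{\Delta}\Big)^{1/4}\right)\right)\Delta
\end{equation}
colors. Blikstad, Svensson, Vintan, and Wajc subsequently reached $(1+o(1))\Delta$ colors, in two different ways \cite{BSVW24a,BSVW25}. The purpose of this paper is to give a simpler proof of \eqref{eq:klsst}, in the following stronger form.

\begin{theorem}\label{thm:main}
Fix a constant $a\ge1$. Against an oblivious adversary, a randomized online algorithm can edge color any simple $n$-vertex graph of maximum degree $\Delta$ using
\[
\left(1+O\Big(\Big(\frac{\log n}{\Delta}\Big)^{1/4}\Big)\right)\Delta
\]
colors, with probability at least $1-n^{-a}$.
\end{theorem}

The constant $1$ is not new, and our contribution is the proof. It starts from the reweighting rule of \cite{BSVW24a,BSVW25} and makes two changes.

First, we normalize the color probabilities of each arriving edge so that they sum to one. Every edge is then colored from a single palette. This removes the reduction to online matching used in \cite{KLSST22,BSVW24a}. It also removes the backup palette of \cite{BSVW25}, along with the need to count the edges sent to it.

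Second, we obtain concentration from two explicit products, each of which is a supermartingale by a one-step inequality. These replace the subsampling and correlation decay arguments of \cite{KLSST22}, and the step size and variance estimates for Freedman's inequality in \cite{BSVW24a}. The only probabilistic tools left are the inequalities of Markov and Cauchy--Schwarz.

\subsection*{Outline}
Section~\ref{sec:overview} explains the ideas and their sources, and Section~\ref{sec:history} reviews earlier work. The entire proof is in Section~\ref{sec:proof}, which depends on no other section or paper. Section~\ref{sec:conclusions} lists some remaining questions.

\section{Techniques and Proof Overview}\label{sec:overview}

\subsection*{Reweighting}
Take a palette of $k$ colors, with $k$ slightly larger than $\Delta$. Each vertex $v$ keeps a weight $w_v(c)$ for each color $c$, initially $1$. An arriving edge $uv$ picks $c$ with probability
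\[
p(c)=\frac{w_u(c)w_v(c)}{Z},\qquad\text{where}\qquad Z=\sum_{c'} w_u(c')w_v(c').
\]
At both endpoints, the weight of the chosen color becomes zero and every other weight is divided by $1-p(c)$. This keeps the expected value of each weight unchanged. The rule comes from \cite{BSVW24a} for a single color and from \cite{BSVW25} for a whole palette, where in both cases the denominator $Z$ is a fixed number.

\subsection*{Why the weights stay bounded}
If the edge $vz$ does not pick the color $c$, then $1/w_v(c)$ drops by exactly $w_z(c)/Z$. Thus $w_v(c)$ stays bounded provided that two things hold: each normalizer $Z$ is not much below $k$, and the weights $w_z(c)$ that the neighbors of $v$ present to it sum to not much more than $\Delta$. The telescoping of reciprocals and the sum over neighbors appear in \cite{BSVW24a}. A sum over colors corresponding to $Z$ is studied in \cite{BSVW25}, where it must be bounded from both sides. After normalizing, a lower bound is enough.

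\subsection*{Products in place of sums}
The terms of each sum are dependent martingales. To show that a sum $\sum_i X_i$ is not too small we follow $\prod_i(1-\lambda X_i)$, and to show that it is not too large we follow $\prod_i\sqrt{1+\lambda X_i}$. The first product works for the normalizer because an edge picks only one color. The second works for the sum over neighbors because an edge has only two endpoints.

These are martingale versions of two familiar devices. The first is the Chernoff bound under negative correlation \cite{PS97,DR98}. The second is the use of a fractional power to handle variables with bounded overlap \cite{Fin92,GLSS15}.

\section{Earlier Work on the Problem}\label{sec:history}

\subsection*{Restricted arrival models}
For edges arriving in random order, the results of \cite{AMSZ03,BMM12} led to a $(1+o(1))\Delta$ bound by Bhattacharya, Grandoni, and Wajc \cite{BGW21}. Dudeja, Goswami, and Saks \cite{DGS25} showed that unweighted random greedy succeeds with $(1+\eps)\Delta$ colors in that model, and also on dense graphs in any order. For one-sided vertex arrivals in bipartite graphs, Cohen, Peng, and Wajc \cite{CPW19} obtained $(1+o(1))\Delta$ colors, and a simple proof is given in \cite{BSVW24b}. Saberi and Wajc \cite{SW21} obtained $(1.9+o(1))\Delta$ colors for general vertex arrivals.

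\subsection*{Adversarial edge arrivals}
Both \cite{KLSST22} and \cite{BSVW24a} construct an online matching that contains each edge with probability $\Omega(1/\Delta)$, and then apply the reduction of \cite{CPW19,SW21}. The former analyzes tree recurrences on a sparse random subgraph. The latter introduces the martingale weights, and its analysis applies Freedman's inequality.

The algorithm of \cite{BSVW25} is the closest to ours. It samples colors directly, caps the probabilities, and sends the edges left uncolored to a greedy algorithm with its own palette. That paper also proves two things that we do not: there is a deterministic algorithm for $\Delta=\omega(\log n)$, and a randomized one for $\Delta=\omega(\sqrt{\log n})$. Its method is adapted to distributed computing in \cite{BMV26}.

\section{The Algorithm and Its Two Supermartingales}\label{sec:proof}

Logarithms are natural, $[k]=\{1,\dots,k\}$, and $N(v)$ is the set of neighbors of $v$ in the final graph.

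\begin{algorithm}[!ht]
\caption{\textsc{WeightedGreedy}: colors the edges of $G$ online from the palette $[k]$.\label{algo:main}}
$w_v(c)\leftarrow1$ for all $v\in V$ and $c\in[k]$\;
\For{each arriving edge $uv$}{
  $Z\leftarrow\sum_{c\in[k]}w_u(c)w_v(c)$, and fail if $Z=0$\;
  $p(c)\leftarrow w_u(c)w_v(c)/Z$ for all $c\in[k]$\;
  Draw $\gamma$ from the distribution $p$ and give $uv$ the color $\gamma$\;
  \For{$x\in\{u,v\}$}{
    $w_x(\gamma)\leftarrow0$, and $w_x(c)\leftarrow w_x(c)/(1-p(c))$ for all $c\ne\gamma$\;
  }
}
\end{algorithm}

The divisions are legal because $p(\gamma)>0$. Once a color is used at a vertex, its weight there remains zero, so the coloring is always proper. We need only bound the probability of failure.

\begin{theorem}\label{thm:algo}
Let $0<\eps<1/3$, and let $k$ be a positive integer with $\Delta\le(1-3\eps)k$. For every simple $n$-vertex graph of maximum degree $\Delta$ and every fixed arrival order, Algorithm~\ref{algo:main} fails with probability at most $2nk\exp(-\eps^4k/8)$.
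\end{theorem}

For the analysis we stop the algorithm early. When an edge $uv$ arrives, and before its color is drawn, we \emph{halt} if
\begin{enumerate}
\item[(H1)] $Z<(1-\eps)k$, or otherwise if
\item[(H2)] $\eps\, w_x(c)>1-p(c)$ for some $x\in\{u,v\}$ and $c\in[k]$.
\end{enumerate}
After a halt the remaining edges still arrive, but they are not colored and no weight changes. If there is no halt then Algorithm~\ref{algo:main} succeeds, so from now on we study the halted process.

Whenever an edge $uv$ is colored, (H2) is false. This rules out $p(c)=1$, which would force $w_u(c)>0$, and it gives
\begin{equation}\label{eq:cap}
\frac{w_x(c)}{1-p(c)}\le\frac1\eps\qquad\text{for all }x\in\{u,v\}\text{ and }c\in[k].
\end{equation}
The new value of $w_x(c)$ is the left side of \eqref{eq:cap} with probability $1-p(c)$, and is zero otherwise. Hence \emph{every weight is a martingale with values in $[0,1/\eps]$}.

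Write $w^e$ for the weights at the moment the edge $e$ arrives, before any update. Define the \emph{normalizer} of an edge $e=uv$ and the \emph{load} of a color $c$ at a vertex $v$ by
\[
Z_e=\sum_{c\in[k]}w_u^e(c)\,w_v^e(c)
\qquad\text{and}\qquad
L_v(c)=\sum_{z\in N(v)}w_z^{vz}(c).
\]

\begin{lemma}[Causes of a halt]\label{lem:halt}
If the process halts, then either $Z_e<(1-\eps)k$ for some edge $e$, or $L_v(c)>(1-2\eps)k$ for some vertex $v$ and color $c$.
\end{lemma}

\begin{proof}
Suppose that every $Z_e$ is at least $(1-\eps)k$. Then the halt is caused by (H2), say for the vertex $v$ and the color $c$. Let $e_1=vz_1,\dots,e_j=vz_j$ be the edges at $v$ in order of arrival, ending with the one that causes the halt, and let $p_i$ be the distribution computed for $e_i$. By (H2) we have $w_v^{e_j}(c)>0$, so this weight has been positive throughout. For each $i\le j$, the definition of $p_i$ gives
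\[
\frac{1-p_i(c)}{w_v^{e_i}(c)}=\frac1{w_v^{e_i}(c)}-\frac{w_{z_i}^{e_i}(c)}{Z_{e_i}}.
\]
The left side equals $1/w_v^{e_{i+1}}(c)$ when $i<j$, and it is less than $\eps$ when $i=j$. Since $w_v^{e_1}(c)=1$, summing over $i$ yields
\[
\eps>1-\sum_{i=1}^j\frac{w_{z_i}^{e_i}(c)}{Z_{e_i}}\ge1-\frac{L_v(c)}{(1-\eps)k}.
\]
Therefore $L_v(c)>(1-\eps)^2k>(1-2\eps)k$.
\end{proof}

It remains to show that both causes are unlikely. Set $\lambda=\eps^3/2$. The standard inequality $1+y\ge\exp(y-y^2)$ for $|y|\le1/2$ implies that, for $0\le x\le\eps^{-2}$,
\begin{equation}\label{eq:exp}
1-\lambda x\ge\exp\big(-(1+\tfrac\eps2)\lambda x\big)
\qquad\text{and}\qquad
1+\lambda x\ge\exp\big((1-\tfrac\eps2)\lambda x\big).
\end{equation}

\begin{lemma}[Normalizers are large]\label{lem:normalizer}
For every edge $e$ we have $\Prob[Z_e<(1-\eps)k]\le\exp(-\eps^4k/4)$.
\end{lemma}

\begin{proof}
Let $e=uv$. Until $e$ arrives, follow the quantities
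\[
X_c=w_u(c)w_v(c)\in[0,\eps^{-2}]\qquad\text{and}\qquad\Phi=\prod_{c\in[k]}(1-\lambda X_c).
\]
We claim that $\Phi$ is a supermartingale. It changes only when an earlier edge meeting $e$ is colored, and since $G$ is simple, that edge contains exactly one of $u$ and $v$. Condition on the past, let $p$ be the distribution computed for that edge, and put $b_c=\lambda X_c/(1-p(c))$. By \eqref{eq:cap} we have $0\le b_c\le\lambda\eps^{-2}<1$. If the color $\gamma$ is drawn, the new value of $\Phi$ is $\Phi'=\prod_{c\ne\gamma}(1-b_c)$. Expanding the old value and discarding nonnegative terms, we get
\begin{align*}
\Phi=\prod_c\big((1-b_c)+p(c)b_c\big)
&\ge\prod_c(1-b_c)+\sum_\gamma p(\gamma)b_\gamma\prod_{c\ne\gamma}(1-b_c)\\
&=\sum_\gamma p(\gamma)\prod_{c\ne\gamma}(1-b_c)=\E[\Phi'],
\end{align*}
where the second line uses $\sum_\gamma p(\gamma)=1$. This proves the claim.

When $e$ arrives we therefore have $\E[\Phi]\le(1-\lambda)^k\le\exp(-\lambda k)$, and $\sum_cX_c=Z_e$. If $Z_e<(1-\eps)k$, then \eqref{eq:exp} gives
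\[
\Phi\ge\exp\big(-(1+\tfrac\eps2)(1-\eps)\lambda k\big)\ge\exp\big(-\lambda k+\tfrac12\eps\lambda k\big).
\]
By Markov's inequality this has probability at most $\exp(-\eps\lambda k/2)=\exp(-\eps^4k/4)$.
\end{proof}

\begin{lemma}[Loads are small]\label{lem:load}
For every vertex $v$ and color $c$ we have $\Prob[L_v(c)>(1-2\eps)k]\le\exp(-\eps^4k/8)$.
\end{lemma}

\begin{proof}
For $z\in N(v)$, let $Y_z$ equal the current weight $w_z(c)$ until $vz$ arrives, and keep it at $w_z^{vz}(c)$ from then on. The set $N(v)$ and the arrival times are fixed in advance, so each $Y_z$ is a martingale with values in $[0,1/\eps]$. We claim that
\[
\Psi=\prod_{z\in N(v)}\sqrt{1+\lambda Y_z}
\]
is a supermartingale. Indeed, coloring an edge can affect only the factors indexed by its two endpoints. Condition on the past and apply the Cauchy--Schwarz inequality $\E[\sqrt{AB}]\le\sqrt{\E[A]\,\E[B]}$ to the new values $A$ and $B$ of $1+\lambda Y_z$ at those endpoints, using the constant $1$ for an endpoint outside $N(v)$. The means of $A$ and $B$ are the old values, which proves the claim.

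At the end of the input we therefore have $\E[\Psi]\le(1+\lambda)^{\Delta/2}\le\exp\big(\tfrac12(1-3\eps)\lambda k\big)$, and $\sum_zY_z=L_v(c)$. If $L_v(c)>(1-2\eps)k$, then \eqref{eq:exp} gives
\[
\Psi\ge\exp\big(\tfrac12(1-\tfrac\eps2)(1-2\eps)\lambda k\big)\ge\exp\big(\tfrac12(1-3\eps)\lambda k+\tfrac14\eps\lambda k\big).
\]
By Markov's inequality this has probability at most $\exp(-\eps\lambda k/4)=\exp(-\eps^4k/8)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
There are at most $nk$ edges and exactly $nk$ pairs $(v,c)$. By Lemmas~\ref{lem:halt}--\ref{lem:load} and a union bound, the process halts with probability at most $2nk\exp(-\eps^4k/8)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $1\le\Delta<n$. Set $\eps=\big(8(a+4)\log n/\Delta\big)^{1/4}$. If $\eps>1/6$, use greedy coloring, which needs at most $2\Delta-1\le(1+6\eps)\Delta$ colors. Otherwise run Algorithm~\ref{algo:main} with $k=\lceil\Delta/(1-3\eps)\rceil$. Then $\Delta\le k\le2\Delta$ and $k\le(1+6\eps)\Delta+1$. By Theorem~\ref{thm:algo}, the probability of failure is at most $4n^2\cdot n^{-(a+4)}\le n^{-a}$. Since $\eps\Delta\ge1$, in both cases the number of colors is at most $(1+7\eps)\Delta$.
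\end{proof}

\section{Conclusions and Open Problems}\label{sec:conclusions}

Theorem~\ref{thm:main} gives the bound \eqref{eq:klsst} for every fixed arrival order. By conditioning on the order, it also gives the random-order result \cite[Theorem 1.2]{KLSST22}. Algorithm~\ref{algo:main} uses $O(\Delta)$ arithmetic operations per edge. We have not pursued the faster implementation or the extension to multigraphs that \cite{KLSST22} mentions in passing.

We close with two questions. Lemma~\ref{lem:load} relies on the neighborhood of $v$ being fixed in advance. Does Algorithm~\ref{algo:main} also succeed against an adaptive adversary, as the algorithm of \cite{BSVW25} does? Our additive error is $O(\Delta^{3/4}\log^{1/4}n)$, while \cite{BMN92} conjectured $O(\sqrt\Delta\log n)$ for unweighted random greedy. Can some choice of weights achieve that bound with a comparably short proof?

\end{document}
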